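\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of a boundary estimate for Stokes systems]
{A short proof of the boundary mixed-norm estimate for non-stationary Stokes systems with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local boundary $L_{s,q}$-estimate of Dong, Kim, and Phan for second derivatives of solutions to non-stationary Stokes systems with the Lions boundary conditions. The coefficients are measurable in time and have small mean oscillation in space. We compare the velocity with the solution of $d$ uncoupled scalar parabolic equations, which involve neither a pressure nor a divergence constraint. As a result, the proof uses no solvability or regularity theorem for Stokes systems.
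\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper gives a short proof of a boundary estimate of H.~Dong, D.~Kim, and T.~Phan \cite{DKP}. The estimate concerns the velocity $u=(u_1,\ldots,u_d)$ in the Stokes system
\begin{equation}\label{stokes}
u_t-a_{ij}(t,x)D_{ij}u+\nabla p=f,\qquad \Div u=g
\end{equation}
in the half-cylinder $Q_1^+$, subject to the Lions boundary conditions
\begin{equation}\label{lions}
D_du_1=\cdots=D_du_{d-1}=u_d=0\quad\text{on }\{x_d=0\}.
\end{equation}
The matrix $a=(a_{ij})$ is measurable and symmetric, and for some $\nu\in(0,1)$,
\begin{equation}\label{ell}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\bR^d),\qquad |a_{ij}|\le\nu^{-1}.
\end{equation}
Its oscillation in $x$ is restricted by the following condition, which goes back to Krylov \cite{Kr}. Here $(h)_E$ is the average of $h$ over $E$. The remaining notation is collected in Section \ref{sec-not}.

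\begin{assumption}[$\delta$]\label{vmo}
For some $R_0\in(0,1/4)$ the following holds. Whenever $z_0\in\overline{Q_2^+}$ and $0<r<R_0$, there is a matrix $\hat a(t)$ satisfying \eqref{ell} such that
\[
\big(|a_{ij}-\hat a_{ij}|\big)_{Q_r^+(z_0)}\le\delta,\qquad 1\le i,j\le d.
\]
\end{assumption}

A strong solution satisfies \eqref{stokes} almost everywhere and \eqref{lions} in the sense of traces. We prove the main result of \cite{DKP} with its original hypotheses and its original dependence on $R_0$.

\begin{theorem}[{\cite[Theorem 1.2]{DKP}}]\label{main}
For $s,q\in(1,\infty)$ there are constants $\delta\in(0,1)$ and $N$, depending only on $d,\nu,s,q$, with the following property. Let Assumption \ref{vmo} $(\delta)$ hold, let $f,Dg\in L_{s,q}(Q_1^+)^d$, and let $(u,p)\in W^{1,2}_{s,q}(Q_1^+)^d\times W^{0,1}_1(Q_1^+)$ be a strong solution of \eqref{stokes}--\eqref{lions} in $Q_1^+$. Then
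\begin{equation}\label{main-est}
\|D^2u\|_{L_{s,q}(Q_{1/2}^+)}\le N\Big[\|f\|_{L_{s,q}(Q_1^+)}+\|Dg\|_{L_{s,q}(Q_1^+)}+R_0^{-2}\|u\|_{L_{s,q}(Q_1^+)}\Big].
\end{equation}
\end{theorem}

If $d=1$, then $D^2u=Dg$, so we assume $d\ge2$.

The pressure does not appear in \eqref{main-est}. Under the no-slip condition, estimates of this kind are false \cite{CK}. The interior estimate is due to Dong and Phan \cite{DP}. Dong and Kwon later weakened the integrability required of $u$ in advance \cite{DKw1}, by an approximation argument that takes the a priori estimates as input, and they treated curved boundaries in \cite{DKw2}. For constant viscosity and the Navier conditions, see \cite{CLT} and the references there.

We keep the outline of \cite{DP,DKP}, which adapts Krylov's method \cite{Kr}. One estimates the mean oscillation of $D\omega$, where $\omega=\curl u$, and recovers $D^2u$ from a Poisson equation. In \cite{DKP}, the oscillation estimate comes from subtracting a solution of a Stokes system with frozen coefficients and prescribed divergence. Much of that paper is spent on this comparison solution. It requires a solvability theory in the half-space, built from Newtonian potentials. To meet the compatibility condition on the divergence, it also requires a mollification in time and solutions of the divergence equation.

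Our point is that the comparison field need not solve a Stokes system. Reflect across $\{x_d=0\}$ and write the equation as $\cL u+\nabla p=F$, where $\cL$ is the frozen parabolic operator. We solve
\[
\cL v=F
\]
one component at a time and ignore $\Div v$. On reflected fields $\cL$ commutes with $\curl$, so $\cL\curl(u-v)=0$. This is all the oscillation estimate needs, and it treats interior and boundary cylinders together.

The second simplification is that we use only small cylinders. A stopping-time argument takes the place of the sharp function theorem, and the lower-order term comes from two integrations by parts. This removes the preliminary Hessian estimates \cite[Lemmas 3.1 and 5.1, Corollary 5.2]{DKP}, which serve to control large cylinders. The interior results of \cite{DP} are not needed either. Apart from standard inequalities, we quote a single theorem on scalar equations with coefficients depending on $(t,x_d)$. It is due to Dong \cite{D} and is also among the tools of \cite{DKP}.

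Several ingredients are borrowed. The reflection, the divergence form of $\cL$, and the identity behind Lemma \ref{commute} all appear in \cite[proof of Lemma 3.2]{DKP}. In the interior, R.~Dong and D.~Li \cite{DL} split the vorticity by solving a parabolic equation, as one step toward pointwise $C^{1,\alpha}$ estimates. Replacing the Stokes system by a pressure-free equation modulo gradients is the idea of the gauge method \cite{EL}. The stopping time is that of John and Nirenberg \cite{JN}, used as in Lerner's oscillation formula \cite{Le}; see \cite{SWW} for related arguments for elliptic equations.

The same comparison field also gives a quick proof of the solvability theorem of \cite{DKP}. We include it as a by-product. It plays no part in the proof of Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem 1.4]{DKP}}]\label{solv}
Let $m\in(1,\infty)$, $T>0$, $\Pi_+=(0,T)\times\bR^d_+$, and $a=a(t)$. Suppose that $f,g,Dg,G\in L_m(\Pi_+)$, and that $g_t=\Div G$ and $g(0,\cdot)=0$ in the sense that
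\begin{equation}\label{compat}
\int_{\Pi_+}g\varphi_t=\int_{\Pi_+}G\cdot\nabla\varphi\qquad\text{for all }\varphi\in C_0^\infty([0,T)\times\bR^d).
\end{equation}
Then \eqref{stokes}--\eqref{lions} has a strong solution in $\Pi_+$ with $u,Du,D^2u,u_t,\nabla p\in L_m(\Pi_+)$ and $u(0,\cdot)=0$, and $u$ and $\nabla p$ are unique. With norms in $L_m(\Pi_+)$ and $N=N(d,\nu,m)$,
\begin{align*}
\|Du\|&\le N\big(T^{1/2}\|f\|+\|g\|\big),&\|D^2u\|&\le N\big(\|f\|+\|Dg\|\big),\\
\|u_t\|&\le N\big(\|f\|+\|G\|\big),&\|\nabla p\|&\le N\big(\|f\|+\|Dg\|+\|G\|\big).
\end{align*}
\end{theorem}

Section \ref{sec-prelim} lists the quoted results and contains the stopping-time argument. Section \ref{sec-simple} treats the frozen operator. Theorem \ref{solv} is proved in Section \ref{sec-solv}, which may be skipped, and Theorem \ref{main} in Section \ref{sec-main}.

\section{Notation and auxiliary estimates}\label{sec-prelim}

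\subsection{Notation}\label{sec-not}
We write $x=(x',x_d)$ and $z=(t,x)$, and we sum over repeated indices. The cylinder of radius $r$ at $z_0$ is $Q_r(z_0)=(t_0-r^2,t_0]\times B_r(x_0)$, and $Q_r=Q_r(0)$. A superscript $+$ denotes intersection with $\{x_d>0\}$. For $Q=I\times\Omega$, put $L_{s,q}(Q)=L_s(I;L_q(\Omega))$ and
\begin{align*}
W^{1,2}_{s,q}(Q)&=\{u:\ u,Du,D^2u\in L_{s,q}(Q),\ u_t\in L_1(Q)\},\\
W^{0,1}_m(Q)&=\{u:\ u,Du\in L_m(Q)\},\\
\cW_m(Q)&=\{u:\ u,Du,D^2u,u_t\in L_m(Q)\}.
\end{align*}
The mean oscillation and the maximal function are
\[
\osc_Eh=\big(|h-(h)_E|\big)_E,\qquad \cM h(z)=\sup_{Q_r(z_0)\ni z}(|h|)_{Q_r(z_0)}.
\]
For a vector field $u$, the matrix $\omega=\curl u$ has entries $\omega_{kl}=D_ku_l-D_lu_k$, so that
\begin{equation}\label{poisson}
\Delta u_l=D_l\Div u+D_k\omega_{kl}.
\end{equation}
Theorem numbers in cited papers refer to the arXiv versions.

\subsection{Known estimates}
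We use three standard facts. The first is the maximal inequality in mixed norms \cite[Corollary 2.6]{DK}: for $s,q\in(1,\infty)$,
\begin{equation}\label{HL}
\|\cM h\|_{L_{s,q}(\bR^{d+1})}\le N(d,s,q)\|h\|_{L_{s,q}(\bR^{d+1})}.
\end{equation}
The second is the Calder\'on--Zygmund estimate: for $w\in W^2_q(B_{r+\varepsilon})$,
\begin{equation}\label{CZ}
\|D^2w\|_{L_q(B_r)}\le N(d,q)\Big[\|\Delta w\|_{L_q(B_{r+\varepsilon})}+\varepsilon^{-2}\|w\|_{L_q(B_{r+\varepsilon})}\Big].
\end{equation}
This is \cite[Theorem 9.11]{GT}, rescaled to balls of radius $\varepsilon$ and summed over a cover with bounded overlap. The third is the parabolic Sobolev embedding \cite[Chapter II, Lemma 3.3]{LSU}. On a cylinder $Q$, the space $\cW_m(Q)$ embeds in $W^{0,1}_{m_1}(Q)$ if $m\le m_1<\infty$ and $1/m-1/m_1<1/(d+2)$. If $m>2(d+2)$, the norm of $w$ in $\cW_m(Q)$ controls that of $Dw$ in the parabolic H\"older space $C^{1/4,1/2}(Q)$.

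We also need the following scalar result. It is \cite[Corollary 3.2]{D} with $\lambda=1/T$, applied to $e^{-\lambda(t-t_1)}v$.

\begin{theorem}\label{scalar}
Let $m\in(1,\infty)$ and $\Pi=(t_1,t_1+T)\times\bR^d$. Let $b=b(t,x_d)$ be a measurable symmetric matrix satisfying \eqref{ell}, with $b_{dd}$ depending only on $t$. For each $h\in L_m(\Pi)$, exactly one $v\in\cW_m(\Pi)$ satisfies $v_t-b_{ij}D_{ij}v=h$ and $v(t_1,\cdot)=0$. With norms in $L_m(\Pi)$,
\[
\|v_t\|+\|D^2v\|+T^{-1/2}\|Dv\|+T^{-1}\|v\|\le N(d,\nu,m)\|h\|.
\]
\end{theorem}

We denote this solution by $\cR h$.

\subsection{From mean oscillations to mixed norms}
No equation is involved in the next lemma.

\begin{lemma}\label{stop}
Let $s,q\in(1,\infty)$, $r,\rho>0$, and $R\ge r+3\rho$. Let $u$ be a vector field with $u,Du,D^2u\in L_{s,q}(Q_R)$, let $\omega=\curl u$, and let $H\in L_{s,q}(Q_R)$. Suppose that $\osc_QD\omega\le H$ on $Q$ for every cylinder $Q\subset Q_R$ of radius at most $\rho$. Then
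\[
\|D\omega\|_{L_{s,q}(Q_r)}\le N(d,s,q)\Big[\|H\|_{L_{s,q}(Q_R)}+\rho^{-2}\|u\|_{L_{s,q}(Q_R)}\Big].
\]
\end{lemma}

\begin{proof}
Fix a component $h$ of $D\omega$ and a bounded function $\psi\ge0$ vanishing outside $Q_r$. A \emph{box} of size $\ell$ is a set
\[
(t_0-\ell^2,t_0]\times\big(x_0+(-\ell/d,\ell/d]^d\big).
\]
It lies in $Q_\ell(z_0)$ and fills a fixed fraction of it. It splits into $2^{d+2}$ boxes of size $\ell/2$, and repeated splitting produces its descendants. Tile $(-\infty,0]\times\bR^d$ by boxes of size $\rho$, and keep only the tiles that meet $Q_r$. If $C$ is a tile or a descendant of one, then its cylinder lies in $Q_R$, and therefore
\begin{equation}\label{box}
\osc_Ch\le NH\quad\text{and}\quad(\psi)_C\le N\cM\psi\qquad\text{on }C.
\end{equation}

For such a box $C$, let $C'$ run over the maximal descendants of $C$ satisfying
\[
\big(|h-(h)_C|\big)_{C'}>2\osc_Ch,
\]
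and put $E_C=C\setminus\bigcup C'$. Summing this inequality with weights $|C'|$ gives $|E_C|\ge|C|/2$. By the Lebesgue differentiation theorem, $|h-(h)_C|\le2\osc_Ch$ a.e.\ on $E_C$. By maximality, $|(h)_{C'}-(h)_C|\le2^{d+3}\osc_Ch$. Hence, by \eqref{box}, the quantity $I(C)=\int_C|h-(h)_C|\psi$ satisfies
\[
I(C)\le2^{d+3}(\osc_Ch)\int_C\psi+\sum_{C'}I(C')\le N\int_{E_C}H\,\cM\psi+\sum_{C'}I(C').
\]
Start from a tile $C$ and iterate. The sets $E_C,E_{C'},\ldots$ are pairwise disjoint. The boxes left after $n$ steps fill a set $A_n$ with $|A_n|\le2^{-n}|C|$, and they contribute at most $2\sup\psi\int_{A_n}|h|$, which tends to zero. Thus
\begin{equation}\label{tile}
\int_C|h-(h)_C|\psi\le N\int_CH\,\cM\psi.
\end{equation}

To bound the mean over a tile, take a smooth $\eta$ with compact support in the interior of $C$ such that $\int\eta=1$ and $|\eta|+\rho^2|D^2\eta|\le N/|C|$. Since $h$ is a difference of two second derivatives of $u$, integrating by parts twice gives
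\[
|(h)_C|\le\Big|\int\big(h-(h)_C\big)\eta\Big|+\Big|\int h\eta\Big|\le N\osc_Ch+N\rho^{-2}(|u|)_C.
\]
Multiply by $\int_C\psi$, use \eqref{box}, add \eqref{tile}, and sum over the tiles. The result is
\[
\int_{Q_r}|h|\psi\le N\int_{Q_R}\big(H+\rho^{-2}|u|\big)\cM\psi.
\]
Now apply H\"older's inequality and \eqref{HL} with the conjugate exponents $s',q'$, and take the supremum over $\psi$ with $\|\psi\|_{L_{s',q'}}\le1$.
\end{proof}

\section{Reflected equations with simple coefficients}\label{sec-simple}

Let $S=\operatorname{diag}(1,\ldots,1,-1)$. We call a vector field $V$ \emph{reflected} if $V(t,Sx)=SV(t,x)$. This means that $V_1,\ldots,V_{d-1}$ are even in $x_d$ and $V_d$ is odd. From $\{x_d>0\}$ we always extend scalars evenly, vector fields as reflected fields, and coefficient matrices by $a(t,Sx)=Sa(t,x)S$.

Under \eqref{lions}, the odd functions among $u_l$ and $D_ku_l$ have zero trace on $\{x_d=0\}$. So the extension of a strong solution $u$ has two weak derivatives in $x$, and that of $p$ has one. The extensions satisfy \eqref{stokes} on the doubled domain, with comparable norms, and \eqref{ell} is preserved.

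In this section $\hat a(t)$ is a symmetric matrix satisfying \eqref{ell}, and $b$ is its extension. With $\sigma=\sgn x_d$, we have $b_{id}=b_{di}=\sigma\hat a_{id}(t)$ for $i<d$, and $b_{ij}=\hat a_{ij}(t)$ otherwise. Theorem \ref{scalar} applies to $b$. By uniqueness, $\cR$ preserves parity in $x_d$. Acting on each component, it therefore maps reflected fields to reflected fields.

Put $\tilde b_{id}=2b_{id}$ and $\tilde b_{di}=0$ for $i<d$, and $\tilde b_{ij}=b_{ij}$ otherwise. When $w$ and $Dw$ are locally integrable, define the distribution
\[
\cL w=w_t-D_i(\tilde b_{ij}D_jw).
\]
Each $\tilde b_{ij}$ is independent of $x_i$. Hence $\cL w=w_t-b_{ij}D_{ij}w$ whenever $D^2w$ is locally integrable as well.

\begin{lemma}\label{commute}
Let $V$ be a reflected field on an open set that is symmetric about $\{x_d=0\}$, with $V,DV,D^2V$ locally integrable. Then $\curl\cL V=\cL\curl V$.
\end{lemma}

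\begin{proof}
It suffices to show that $D_k(\tilde b_{ij}D_jV_l)=\tilde b_{ij}D_{jk}V_l$ for $k\ne l$ and each fixed $i,j$. The coefficient $\tilde b_{ij}$ is independent of $x_k$ unless $i<d$ and $j=k=d$. In that case $l<d$, so $D_dV_l$ is odd and has zero trace on $\{x_d=0\}$. Therefore $D_d(\sigma D_dV_l)=\sigma D_{dd}V_l$.
\end{proof}

The next two lemmas are routine consequences of Theorem \ref{scalar}.

\begin{lemma}\label{weak}
Let $m$ and $\Pi$ be as in Theorem \ref{scalar}. If $w\in W^{0,1}_m(\Pi)$ vanishes for $t$ near $t_1$ and $\cL w=h\in L_m(\Pi)$, then $w=\cR h$.
\end{lemma}

\begin{proof}
Mollification in $x'$ commutes with $\cL$, and $\cR$ is continuous. So we may assume that $D_{x'}Dw\in L_m(\Pi)$, and then $\phi=2\sum_{i<d}\hat a_{id}D_{id}w\in L_m(\Pi)$. If $J_\varepsilon$ denotes mollification in all the variables $x$, then
\[
\cL J_\varepsilon w=h_\varepsilon:=J_\varepsilon h+J_\varepsilon(\sigma\phi)-\sigma J_\varepsilon\phi.
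\]
Since $D^2J_\varepsilon w\in L_m(\Pi)$, this equation shows that $J_\varepsilon w\in\cW_m(\Pi)$. Hence $J_\varepsilon w=\cR h_\varepsilon$. As $\varepsilon\to0$, we have $h_\varepsilon\to h$ in $L_m(\Pi)$, and the claim follows.
\end{proof}

\begin{lemma}\label{decay}
Let $m\in(1,\infty)$, and let $w\in W^{0,1}_m(Q_r(z_0))$ satisfy $\cL w=0$ in $Q_r(z_0)$. Then for $0<\kappa\le1/2$,
\[
\osc_{Q_{\kappa r}(z_0)}Dw\le N(d,\nu,m)\,\kappa^{1/2}\big(|Dw|^m\big)_{Q_r(z_0)}^{1/m}.
\]
\end{lemma}

\begin{proof}
Parabolic dilations preserve the form of $\cL$, so we take $r=1$. Let $1/2\le\tau<\tau'\le1$. Choose a smooth cutoff $\zeta$ that equals $1$ on $Q_\tau(z_0)$ and vanishes near the bottom and the side of $Q_{\tau'}(z_0)$, and extend $\zeta w$ by zero. Then
\[
\cL(\zeta w)=(\zeta_t-b_{ij}D_{ij}\zeta)w-2b_{ij}D_i\zeta D_jw.
\]
By Lemma \ref{weak} and Theorem \ref{scalar},
\[
\|w\|_{\cW_n(Q_\tau(z_0))}\le N(d,\nu,n,\tau,\tau')\|w\|_{W^{0,1}_n(Q_{\tau'}(z_0))}
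\]
for every $n\in(1,\infty)$ for which the right-hand side is finite. Start with $n=m$ and alternate this bound with the Sobolev embedding on shrinking cylinders. After a number of steps depending only on $d$, we reach an exponent $n>2(d+2)$ and obtain
\begin{equation}\label{holder}
\|Dw\|_{C^{1/4,1/2}(Q_{1/2}(z_0))}\le N\|w\|_{W^{0,1}_m(Q_1(z_0))}.
\end{equation}

Next, fix $\eta\in C_0^\infty(B_1)$ with integral one, and put $\mu(t)=\int w(t,x)\eta(x-x_0)\,dx$. The equation gives $|\mu'(t)|\le N\int_{B_1(x_0)}|Dw|\,dx$. So $\mu$ stays within $N\|Dw\|_{L_m(Q_1(z_0))}$ of some constant $c$. By the Poincar\'e inequality in $x$, applied to $w-\mu(t)$,
\[
\|w-c\|_{L_m(Q_1(z_0))}\le N\|Dw\|_{L_m(Q_1(z_0))}.
\]
The lemma follows from \eqref{holder} for $w-c$.
\end{proof}

\section{A by-product: proof of Theorem \ref{solv}}\label{sec-solv}

Extend the data to $\Pi=(0,T)\times\bR^d$ and take $\hat a=a$. The reflected field $\Gamma(t,\cdot)=\int_0^tG(\tau,\cdot)\,d\tau$ satisfies $\Div\Gamma=g$ in $\Pi$, by \eqref{compat}. Let $\cP=(\cP_{jk})$ be the Fourier multiplier in $x$ with symbol $\xi_j\xi_k/|\xi|^2$. Up to sign its entries are double Riesz transforms, so they are bounded on $L_m(\bR^d)$. Set
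\[
v=\cR f,\qquad e=\cP(\Gamma-v),\qquad u=v+e.
\]
These fields are reflected and vanish at $t=0$, and
\[
D_je_k=\cP_{jk}(g-\Div v),\qquad e_t=\cP(G-v_t).
\]
Thus $u\in\cW_m(\Pi)^d$, $\Div u=g$, and $\curl e=0$. The bounds for $Du$, $D^2u$, and $u_t$ follow from Theorem \ref{scalar}, and \eqref{lions} holds by parity. By Lemma \ref{commute}, the field $\cL e\in L_m(\Pi)^d$ is curl-free. Hence $\cL e=-\nabla p$, where we normalize $p(t,\cdot)$ to have mean zero on $B_1$. This gives $\cL u+\nabla p=f$ and the bound for $\nabla p$.

For uniqueness, let $f=0$ and $g=0$. Reflect the solution and extend it by zero to $-1<t<0$, taking $\hat a_{ij}=\delta_{ij}$ there. Lemmas \ref{commute} and \ref{weak} give $\curl u=0$. By \eqref{poisson}, $u(t,\cdot)\in L_m(\bR^d)^d$ is harmonic for a.e.\ $t$, so $u=0$ and $\nabla p=0$. \qed

\section{Measurable coefficients and proof of Theorem \ref{main}}\label{sec-main}

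Let Assumption \ref{vmo} $(\delta)$ hold, with $\delta\in(0,1)$ still to be chosen. Extend $u,p,f,g,a$ to $Q_1$ as in Section \ref{sec-simple}, and put $\omega=\curl u$. Fix exponents $1<q_0<q_1<\min\{s,q\}$ depending only on $s$ and $q$, and let $\gamma=1/q_0-1/q_1$. In this section $N$ depends only on $d,\nu,s,q$.

\begin{lemma}\label{key}
Let $Q=Q_r(z_0)\subset Q_1$ with $r<R_0$, and let $0<\kappa\le1/2$. Put $\theta=\kappa^{1/2}+\kappa^{-d-2}\delta^\gamma$. Then
\[
\osc_{Q_{\kappa r}(z_0)}D\omega\le N\kappa^{-d-2}\big(|f|^{q_1}\big)_Q^{1/q_1}+N\theta\big(|D^2u|^{q_1}\big)_Q^{1/q_1}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $z_0\in\{x_d\ge0\}$. Take the matrix $\hat a(t)$ that Assumption \ref{vmo} provides for $Q^+$, replace it by its symmetric part, and define $b$ and $\cL$ from it. The mirror image of $Q\cap\{x_d<0\}$ lies in $Q^+$, so $(|a_{ij}-b_{ij}|)_Q\le2\delta$.

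Let $Q^*$ be the mirror image of $Q$. On $(t_0-r^2,t_0)\times\bR^d$ define the reflected fields
\[
F=\big(f+(a_{ij}-b_{ij})D_{ij}u\big)1_{Q\cup Q^*},\qquad v=\cR F.
\]
By Theorem \ref{scalar}, H\"older's inequality, and the boundedness of $a$ and $b$,
\begin{equation}\label{v}
\big(|D^2v|^{q_0}\big)_Q^{1/q_0}\le N\big(|F|^{q_0}\big)_Q^{1/q_0}\le N\big(|f|^{q_1}\big)_Q^{1/q_1}+N\delta^\gamma\big(|D^2u|^{q_1}\big)_Q^{1/q_1}.
\end{equation}

In $Q\cup Q^*$ we have $\cL(u-v)=-\nabla p$. By Lemma \ref{commute}, each entry of $w=\curl(u-v)$ solves $\cL w=0$ in $Q$, and it belongs to $W^{0,1}_{q_0}(Q)$. Since $\omega=w+\curl v$, Lemma \ref{decay} gives
\begin{align*}
\osc_{Q_{\kappa r}(z_0)}D\omega
&\le N\kappa^{1/2}\big(|Dw|^{q_0}\big)_Q^{1/q_0}+N\big(|D^2v|\big)_{Q_{\kappa r}(z_0)}\\
&\le N\kappa^{1/2}\big(|D^2u|^{q_1}\big)_Q^{1/q_1}+N\kappa^{-d-2}\big(|D^2v|^{q_0}\big)_Q^{1/q_0}.
\end{align*}
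Inserting \eqref{v} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\|\cdot\|_r$ for the norm in $L_{s,q}(Q_r)$. Let $1/2\le r<R\le1$ and $0<\kappa\le1/2$. Put $\varepsilon=(R-r)/3$ and $\rho=\kappa R_0\varepsilon$, so that $3\rho\le\varepsilon$.

If $Q_\ell(z_0)\subset Q_{r+2\varepsilon}$ and $\ell\le\rho$, then $\ell/\kappa<R_0$ and $Q_{\ell/\kappa}(z_0)\subset Q_R$. By Lemma \ref{key}, we then have $\osc_{Q_\ell(z_0)}D\omega\le H$ on $Q_\ell(z_0)$, where
\[
H=N\kappa^{-d-2}\big(\cM(|f|^{q_1}1_{Q_R})\big)^{1/q_1}+N\theta\big(\cM(|D^2u|^{q_1}1_{Q_R})\big)^{1/q_1}.
\]
Apply Lemma \ref{stop} with the radii $r+\varepsilon$ and $r+2\varepsilon$, and estimate $H$ by \eqref{HL} with the exponents $s/q_1$ and $q/q_1$. This yields
\[
\|D\omega\|_{r+\varepsilon}\le N\theta\|D^2u\|_R+N\kappa^{-d-2}\|f\|_1+N\rho^{-2}\|u\|_1.
\]
By \eqref{poisson} and \eqref{CZ}, used at each time,
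\[
\|D^2u\|_r\le N\|D\omega\|_{r+\varepsilon}+N\|Dg\|_1+N\varepsilon^{-2}\|u\|_1.
\]
Combine the two inequalities. Choose first $\kappa$ and then $\delta$, depending only on $d,\nu,s,q$, so that the resulting coefficient $N\theta$ of $\|D^2u\|_R$ is at most $1/8$. Then
\[
\|D^2u\|_r\le\tfrac18\|D^2u\|_R+N(R-r)^{-2}K,\qquad K=\|f\|_1+\|Dg\|_1+R_0^{-2}\|u\|_1.
\]
Iterating along the radii $1-2^{-k}$, $k\ge1$, we find for every $n$ that
\[
\|D^2u\|_{1/2}\le8^{-n}\|D^2u\|_1+NK\sum_{k=1}^n8^{-k}4^k.
\]
The norm $\|D^2u\|_1$ is finite by hypothesis, so letting $n\to\infty$ gives \eqref{main-est}.
\end{proof}

\end{document}
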